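\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{M}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Gelfond's Inequality]
{Enveloping algebras and Gelfond's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex Weyl algebra or the enveloping algebra of a
finite-dimensional complex Lie algebra.  We prove that an explicit
norm on $A$ satisfies $\|PQ\| \ge C^{-n}\|P\|\,\|Q\|$, where $n$ is
the degree of $PQ$.  This bounds the heights of the factors of a
differential operator, with the best possible leading term.  The same
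inequality holds for operator norms in an irreducible representation
of a compact semisimple group, provided $n$ does not exceed any
nonzero coordinate of the highest weight.  We deduce a minimum
modulus theorem for singular values in these representations.
\end{abstract}

\maketitle

\section{Introduction} \label{Sintro}

Let $d$ and $n$ be positive integers.  We write $A_d$ for the Weyl
algebra of differential operators on $\CC^d$ with polynomial
coefficients, and $U(\g)$ for the enveloping algebra of a complex Lie
algebra $\g$ with a chosen basis $X_1,\dots,X_d$.  The ordered
monomials $x^\alpha\partial^\beta$ and $X^\alpha =
X_1^{\alpha_1}\cdots X_d^{\alpha_d}$ are bases of these algebras, and
\emph{degree} will always mean total degree.  Define norms by
\[
\Bigl\|\sum a_{\alpha\beta}x^\alpha\partial^\beta\Bigr\|^2
= \sum \alpha!\,\beta!\,|a_{\alpha\beta}|^2,
\qquad
\Bigl\|\sum a_\alpha X^\alpha\Bigr\| = \max_\alpha \alpha!\,|a_\alpha|.
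\]
Our principal theorem says that they are nearly multiplicative.

\begin{Thm} \label{Tmain}
Let $A$ be $A_d$ or $U(\g)$.  There is a constant $C$, depending only
on $A$ and the chosen basis, such that
\[
C^{-n}\|P\|\,\|Q\| \le \|PQ\| \le C^{n}\|P\|\,\|Q\|
\]
for all $P,Q \in A$ with $\deg P + \deg Q \le n$.  For $A_d$ one may
take $C = 2\exp\sqrt{d/2}$.
\end{Thm}

If $\g$ is abelian, this is Gelfond's lemma \cite[\S 1.6]{BG} with the
variables rescaled.  That lemma and its refinements
\cite{Mahler,Mignotte,BBEM} are what bound the coefficients of the
factors of a polynomial, in transcendence theory and in computer
algebra alike.  For differential operators the upper inequality is
routine, and estimates in that direction can be found in
\cite{Kauers}.  The lower one is another matter.  The usual proof that
$A$ is a domain looks only at leading terms, and these may be tiny
compared with the remaining coefficients.  Mahler's proof evaluates
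polynomials at points, whereas $A_d$ has no nonzero finite-dimensional
modules at all.  Compactness supplies a constant for each $n$ but says
nothing about its size.

A good deal is known about factorization in these rings.  Bell, Heinle
and Levandovskyy \cite{BHL} proved that a nonzero element has only
finitely many factorizations up to scalars, and there are algorithms
which find them by solving systems of polynomial equations \cite{GHL}.
For ordinary operators with rational function coefficients, whose
factors can be exponentially large, there are the complexity and
degree bounds of Grigor'ev \cite{Grigoriev} and of Bostan, Rivoal and
Salvy \cite{BRS}.  The question of a Gelfond bound is implicit in this
work rather than stated there as a conjecture.  We know of no
published inequality of this kind for a Weyl algebra or for any
nonabelian $\g$.  Here is the arithmetic form of the answer.

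\begin{Thm} \label{Theight}
Let $P,Q$ be nonzero elements of $A_d$ with algebraic coefficients,
and suppose $\deg P + \deg Q \le n$.  Then
\[
|h(PQ) - h(P) - h(Q)| \le \tfrac12\, n\log n + Cn,
\]
where $C$ depends only on $d$.  In the enveloping algebra of a
finite-dimensional Lie algebra over $\overline{\mathbb{Q}}$ the same
holds with $n \log n + Cn$ on the right, where $C$ depends only on the
Lie algebra and its basis.  Neither coefficient of $n\log n$ can be
lowered in general.
\end{Thm}

Here $h(P)$ is the absolute logarithmic Weil height of the projective
point formed by the coefficients of $P$.  For coprime integer
coefficients it is the logarithm of their largest absolute value.

A matrix algebra is full of zero divisors, so one might expect
Theorem \ref{Tmain} to disappear in a finite-dimensional
representation.  In fact it survives for a long range of degrees.
Suppose that $\g$ is semisimple and let $G$ be the simply connected
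compact group whose complexified Lie algebra is $\g$.  Representations
of $G$ are taken to be unitary.  If $\pi$ is irreducible and
nontrivial, expand its highest weight in the fundamental weights and
let $k(\pi)$ be the least nonzero coefficient.  The norm
$\|\pi(P)\|$ is the operator norm.

\begin{Thm} \label{Trep}
Let $\g$ be semisimple.  There is a constant $C$, depending only on
$\g$, such that
\[
\|\pi(PQ)\| \ge C^{-n}\|\pi(P)\|\,\|\pi(Q)\|
\]
for every nontrivial irreducible representation $\pi$ of $G$ and all
$P,Q \in U(\g)$ with $\deg P + \deg Q \le n \le k(\pi)$.
\end{Thm}

The range of $n$ is exactly right for $\mathfrak{sl}_2$, where the
$(k(\pi)+1)$st power of a root vector acts as zero.  We use Theorem
\ref{Trep} to prove a noncommutative version of the principle that a
polynomial is rarely much smaller than its maximum.

\begin{Thm} \label{Tsing}
Let $\g$ be semisimple of dimension $d$.  There is a constant $C$,
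depending only on $\g$, with the following property.  Let $\pi$ be a
nontrivial irreducible representation of $G$ and let $m$ be an integer
with $n \le m \le k(\pi)$.  If $\deg P \le n$ and $\pi(P) \ne 0$, then
the proportion of singular values of $\pi(P)$ that do not exceed
$C^{-m}\|\pi(P)\|$ is at most $(dn+1)/m$.
\end{Thm}

For example, take any polynomial of degree $n$ in the three angular
momentum operators of spin at least $200n$.  Then $99$ percent of its
singular values are within a factor $C^n$ of the largest, for an
absolute constant $C$.  Notice that the polynomial may vary with the
spin and that its degree may be proportional to the spin.

\section{Background}

We use multi-index notation.  The letter $C$ stands for a constant
greater than $1$ which may change from one occurrence to the next.
\emph{It never depends on $n$, on the elements being multiplied, or on
the representation.}  There are at most $2^{Nn}$ multi-indices
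$\alpha$ with $N$ entries and $|\alpha| \le n$, and they satisfy
\begin{equation} \label{Efact}
\alpha! \le n^{|\alpha|} \le e^{Nn}\alpha!.
\end{equation}
Thus sums, maxima and $\ell^2$-norms of coefficients agree up to a
factor $C^n$.

Three standard facts will be needed.  The first concerns the Fock
inner product on $\CC[z_1,\dots,z_N]$, for which the monomials are
orthogonal and $\|z^\alpha\|^2 = \alpha!$.  (Inner products are linear
in the first argument.)  Put $E_u = \exp(u\cdot z)$, regarded as a
formal series in $u$ with polynomial coefficients.  Then $\langle E_u,
E_{u'}\rangle = \exp(u\cdot \overline{u'})$.  More generally, a
positive definite hermitian matrix $H$ determines a form on
polynomials if we compare coefficients in
\[
\langle E_u, E_{u'}\rangle_H = \exp(u^{T}H\overline{u'}).
\]

\begin{Lem} \label{Lfock}
Suppose the eigenvalues of $H$ lie in $[h_0,h_1]$, where $h_0>0$.  If
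$F$ has homogeneous components $F_j$, then
\[
\sum_j h_0^j\|F_j\|^2 \le \|F\|_H^2 \le \sum_j h_1^j\|F_j\|^2.
\]
\end{Lem}
\begin{proof}
A unitary change of variables preserves degrees and the Fock norm, so
we may assume that $H$ is diagonal.  The monomials are then orthogonal
and $\|z^\alpha\|_H^2 = \alpha!\prod_i H_{ii}^{\alpha_i}$.
\end{proof}

The second is the two constants theorem in several variables.

\begin{Lem} \label{Ltwo}
Let $\Omega$ be a connected complex manifold of dimension $N$ and let
$K \subseteq \Omega$ be compact.  Suppose that $E \subseteq \Omega$
contains, in some holomorphic chart, a nonempty open subset of
$\mathbb{R}^N$.  Then there is $\theta \in (0,1)$ such that
\[
\sup_K \|f\| \le (\sup_E \|f\|)^{\theta}(\sup_\Omega \|f\|)^{1-\theta}
\]
for every bounded holomorphic map $f$ from $\Omega$ to a Hilbert space.
\end{Lem}
\begin{proof}
Pairing with unit vectors and scaling, we may assume that $f$ is
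scalar and bounded by $1$.  Call a point good if it has a neighborhood
on which $|f| \le (\sup_E|f|)^\theta$ for some $\theta>0$ independent
of $f$.  The one-variable theorem \cite[\S 4.3]{Ransford} for a disc
slit along a segment, applied to one coordinate at a time, produces a
good point.  The good points form an open set, which is closed by
Hadamard's three circles theorem.  Hence all points are good, and
finitely many of the neighborhoods cover $K$.
\end{proof}

The third is a weak form of Macaulay's bound for Hilbert functions
\cite{Macaulay}.

\begin{Lem} \label{Lgrowth}
Let $I$ be an ideal of $U(\g)$, where $\dim\g = d$, and let $e(j)$ be
the dimension of the image in $U(\g)/I$ of the elements of degree at
most $j$.  Then $e(m-n) \ge (1 - dn/m)\,e(m)$ for all $m \ge n$.
\end{Lem}
\begin{proof}
The associated graded ring of $U(\g)/I$ is a quotient of a polynomial
ring in $d$ variables.  It therefore has a basis of monomials which is
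closed under taking divisors.  Adjoining one more variable, we get a
set $\Sigma$ of monomials in $d+1$ variables, closed under taking
divisors, with $e(j)$ members of degree exactly $j$.  Give the weight
$\alpha_i$ to each pair $(z^\alpha, z^\alpha/z_i)$ with $z^\alpha \in
\Sigma$ of degree $j$.  The pairs with a given first entry have total
weight $j$, and those with a given second entry have total weight at
most $j+d$.  So $j\,e(j) \le (j+d)\,e(j-1)$, which says that
$e(j)/\binom{j+d}{d}$ is nonincreasing.  Finally,
\[
\binom{m-n+d}{d}\Big/\binom{m+d}{d}
= \prod_{i=1}^d \Bigl(1 - \frac{n}{m+i}\Bigr) \ge 1 - \frac{dn}{m}.
\qedhere
\]
\end{proof}

\section{The Star Product} \label{Sstar}

Let $B$ be a complex $N\times N$ matrix of operator norm less than
$1$, and write $(B\partial)_i = \sum_j B_{ij}\partial_j$.  We deform
the multiplication of $\CC[z_1,\dots,z_N]$ by setting
\[
P \star Q = \sum_\gamma \frac{1}{\gamma!}\,
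(\partial^\gamma P)\,\bigl((B\partial)^\gamma Q\bigr).
\]
Introduce a second set of variables $w_1,\dots,w_N$ and put
\[
\Delta = \sum_{i=1}^N \frac{\partial^2}{\partial z_i\,\partial w_i},
\qquad
H = \begin{pmatrix} I & B \\ B^* & I\end{pmatrix}.
\]
The eigenvalues of $H$ are the numbers $1 \pm s$, where $s$ runs over
the singular values of $B$.  Let $\overline{Q}$ be the polynomial
whose coefficients are conjugate to those of $Q$.

Everything in this paper rests on the next identity.  For $B = 0$ it
is a form of the identity of Newman and Shapiro \cite{NS} and of
Reznick \cite{Reznick}.  The point is that noncommutativity does
nothing worse than perturb the matrix $H$.

\begin{Lem} \label{Lidentity}
$\|P\star Q\| = \bigl\|e^{\Delta}\bigl(P(z)\overline{Q}(w)\bigr)
\bigr\|_H$ for all polynomials $P$ and $Q$.
\end{Lem}
\begin{proof}
We prove the polarized formula
\begin{equation} \label{Epolar}
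\langle P\star Q,\ P'\star Q'\rangle =
\bigl\langle e^{\Delta}\bigl(P(z)\overline{Q'}(w)\bigr),\
e^{\Delta}\bigl(P'(z)\overline{Q}(w)\bigr)\bigr\rangle_H .
\end{equation}
Observe that $Q$ and $Q'$ have changed places.  (This exchange is the
partial transposition of \cite{Peres}.)  Both sides are linear in $P$
and $Q$ and conjugate linear in $P'$ and $Q'$.  It is therefore enough
to take $P,Q,P',Q'$ to be $E_a,E_b,E_{a'},E_{b'}$ and compare formal
series in $a,b,\overline{a'},\overline{b'}$.

Since $E_a\star E_b = \exp(a^TBb)E_{a+b}$, the left side is the
exponential of
\[
a^TBb + \overline{a'}{}^{T}\,\overline{B}\,\overline{b'}
+ (a+b)\cdot(\overline{a'}+\overline{b'}).
\]
On the right we have the exponentials in $(z,w)$ with parameters
$(a,\overline{b'})$ and $(a',\overline{b})$.  The two operators
$e^\Delta$ contribute $a\cdot\overline{b'} + \overline{a'}\cdot b$ to
the exponent, and the inner product contributes
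\[
a\cdot\overline{a'} + a^TBb + \overline{b'}{}^{T}B^*\overline{a'}
+ \overline{b'}\cdot b.
\]
The totals agree.
\end{proof}

\begin{Prop} \label{Pstar}
Suppose that $B$ has operator norm at most $1/2$ and set $C_0 =
\sqrt2\,\exp(\sqrt{N}/2)$.  If $\deg P + \deg Q \le n$, then
\[
C_0^{-n}\|P\|\,\|Q\| \le \|P\star Q\| \le C_0^{n}\|P\|\,\|Q\|.
\]
\end{Prop}
\begin{proof}
The operator $\partial^2/\partial z_i\partial w_i$ takes distinct
monomials to orthogonal vectors, and it multiplies the squared norm of
$z^\alpha w^\beta$ by $\alpha_i\beta_i$.  If $|\alpha|+|\beta| \le n$
then $\sum_i\alpha_i\beta_i \le n^2/4$.  By the Cauchy--Schwarz
inequality, $\Delta$ has norm at most $n\sqrt{N}/2$ on the polynomials
of degree at most $n$.  So both $e^{\Delta}$ and its inverse
$e^{-\Delta}$ have norm at most $\exp(n\sqrt N/2)$ on that space.  By
Lemma \ref{Lfock}, the norms $\|\cdot\|_H$ and $\|\cdot\|$ differ
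there by a factor of at most $2^{n/2}$.  Now apply Lemma
\ref{Lidentity}, noting that $\|P(z)\overline{Q}(w)\| = \|P\|\,\|Q\|$.
\end{proof}

\begin{Rem*}
The operator $e^\Delta$ does not alter terms of top degree.  Thus if
$P$ and $Q$ are homogeneous, $n$ is the sum of their degrees, and $b$
is the operator norm of $B$, then Lemmas \ref{Lfock} and
\ref{Lidentity} give $\|P\star Q\| \ge (1-b)^{n/2}\|P\|\,\|Q\|$ in any
number of variables.  At $B=0$ this is Bombieri's inequality
\cite{BBEM}.
\end{Rem*}

\section{Differential Operators} \label{Sdiff}

Suppose that $y_i$ and $\eta_i$ are nonzero scalar multiples of $x_i$
and $\partial_i$, with $[\eta_i,y_i] = \hbar_i$.  The \emph{symbol} of
$\sum c_{\alpha\beta}y^\alpha\eta^\beta \in A_d$ is the polynomial in
$2d$ commuting variables with the same coefficients.  By the Leibniz
rule, the symbol of a product is the star product of the symbols,
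where the only nonzero entries of $B$ are $B_{d+i,i} = \hbar_i$.  This
matrix has operator norm $\max|\hbar_i|$.

It is convenient to restate Proposition \ref{Pstar} with adjustable
weights.  For a vector $t$ of $d$ positive numbers and $D = \sum
a_{\alpha\beta}x^\alpha\partial^\beta$, put
\[
|D|_t = \sum |a_{\alpha\beta}|\,t^\beta .
\]

\begin{Cor} \label{Cweyl}
If $D,D' \in A_d$ satisfy $\deg D + \deg D' \le n$ and every $t_i \ge
n$, then
\[
C^{-n}|D|_t|D'|_t \le |DD'|_t \le C^n|D|_t|D'|_t ,
\]
where $C$ depends only on $d$.
\end{Cor}
\begin{proof}
Let $\rho = \sqrt{n/2}$ and take $y_i = \rho x_i$ and $\eta_i =
\rho\partial_i/t_i$, so that $\hbar_i \le 1/2$.  The symbol of $D$ has
squared Fock norm
\[
\sum |a_{\alpha\beta}t^\beta|^2\,\alpha!\,\beta!\,
(2/n)^{|\alpha|+|\beta|}.
\]
By \eqref{Efact} this is within a factor $C^n$ of $|D|_t^2$.  The same
goes for $D'$ and $DD'$, and Proposition \ref{Pstar} applies.
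\end{proof}

To reach $U(\g)$ we embed it in a Weyl algebra without distorting the
norm too much.  Ado's theorem allows us to assume that $\g \subseteq
\Mat_r(\CC)$.  Write a variable matrix as $1+x$ and use the $r^2$
entries of $x$ as coordinates.  Each $X \in \g$ gives a left invariant
vector field
\[
D_X = \sum_{i,j}\bigl((1+x)X\bigr)_{ij}\,\partial_{ij},
\]
and we obtain a homomorphism $P \mapsto D_P$ from $U(\g)$ to
$A_{r^2}$.  The operator $D_P$ has order at most $\deg P$ and degree
at most $2\deg P$.

\begin{Lem} \label{Lembed}
Let $t = (2n,\dots,2n)$.  If $P \in U(\g)$ has degree at most $n$, then
\[
C^{-n}\|P\| \le |D_P|_t \le C^n\|P\|.
\]
\end{Lem}
\begin{proof}
Write $P = \sum a_\alpha X^\alpha$.  If $D$ has degree at most $2n$,
then $|x_{ij}D|_t = |D|_t$ and $|\partial_{ij}D|_t \le 4n|D|_t$.
Induction gives $|D_{X^\alpha}|_t \le (Cn)^{|\alpha|}$ for $|\alpha|
\le n$.  The upper bound follows from \eqref{Efact}.

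For the lower bound, consider $\varphi(s) = e^{s_1X_1}\cdots
e^{s_dX_d} - 1$.  For any function $f$ holomorphic near $x=0$, we have
\[
(D_{X^\alpha}f)(0) = \partial_s^\alpha (f\circ\varphi)(0).
\]
Since $\varphi$ is an immersion at $0$, there is a holomorphic map
$\psi$ with $\psi(\varphi(s)) = s$ for small $s$.  Choose $\rho \le 1$
so that the components of $\psi$ are defined and bounded by $1$ on the
closed polydisc of radius $\rho$.  Then $(D_P\psi^\alpha)(0) =
\alpha!\,a_\alpha$.  On the other hand, Cauchy's estimates give
$|\partial^\beta\psi^\alpha(0)| \le \beta!\,\rho^{-|\beta|} \le
\rho^{-n}t^\beta$ whenever $|\beta| \le n$.  Hence
$\alpha!\,|a_\alpha| \le \rho^{-n}|D_P|_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
For $U(\g)$, apply Corollary \ref{Cweyl} to $D_P$ and $D_Q$ with $2n$
in place of $n$, and then apply Lemma \ref{Lembed} to $P$, $Q$ and
$PQ$.

For $A_d$, take $y_i = x_i/\sqrt2$ and $\eta_i = \partial_i/\sqrt2$.
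The Fock norm of the symbol of $P$ then lies between $\|P\|$ and
$2^{(\deg P)/2}\|P\|$.  Proposition \ref{Pstar} with $N = 2d$ gives
the theorem with $C = \sqrt2\,C_0 = 2\exp\sqrt{d/2}$.
\end{proof}

\section{Heights}

\begin{proof}[Proof of Theorem \ref{Theight}]
In the case of an enveloping algebra, multiply the basis by a positive
integer so that the structure constants become algebraic integers.
This changes each of the three heights by at most $Cn$.  Choose a
number field $F$ containing the structure constants and the
coefficients of $P$ and $Q$.  For a place $v$ of $F$, let $|P|_v$ be
the largest absolute value of a coefficient of $P$.  By definition,
\[
h(P) = \sum_v \frac{[F_v:\mathbb{Q}_v]}{[F:\mathbb{Q}]}\log|P|_v .
\]

If $v$ is finite, scale $P$ and $Q$ so that $|P|_v = |Q|_v = 1$.
Their reductions are nonzero elements of a Weyl algebra or enveloping
algebra over the residue field.  That algebra is a domain because its
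associated graded ring is a polynomial ring.  Therefore $|PQ|_v =
|P|_v|Q|_v$.

If $v$ is infinite, embed $F$ in $\CC$ accordingly.  Put $\kappa=1/2$
for a Weyl algebra and $\kappa = 1$ for an enveloping algebra.  Then
\[
|P|_v \le \|P\| \le C^n n^{\kappa\deg P}|P|_v,
\]
and similarly for $Q$ and $PQ$.  By Theorem \ref{Tmain}, the numbers
$|PQ|_v$ and $|P|_v|Q|_v$ differ by a factor of at most
$C^nn^{\kappa n}$.  One constant serves for all $F$ and $v$, since the
structure constants have only finitely many conjugates.  Summing over
$v$ gives the inequalities.

Two examples show that $\kappa$ cannot be lowered.  In $A_d$, with
$x=x_1$ and $\partial=\partial_1$,
\[
x^m\partial^m = (x\partial)\cdot\prod_{j=1}^{m-1}(x\partial - j).
\]
The second factor has leading coefficient $1$ and constant term
$\pm(m-1)!$.  With $n = 2m$, its height is at least $\frac12 n\log n -
Cn$, while the other two heights are zero.  In the Lie algebra with
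basis $X_1,X_2$ and $[X_2,X_1] = X_2$, we have $X_2^a(X_1-a)^b =
X_1^bX_2^a$.  Take $a = \lceil n/\log n\rceil$ and $b = n-a$.  The
height of $(X_1-a)^b$ is at least $b\log a = (1-o(1))\,n\log n$.
\end{proof}

At the finite places we used only the fact that the associated graded
ring is a domain.  This is also the essential hypothesis for the
finiteness theorem in \cite{BHL}.  It is not enough at the infinite
places.

\begin{Prop} \label{Pquantum}
In the algebra $\CC\langle x,y\rangle/(xy+yx)$ there are, for each
$m \ge 1$, elements $P$ and $Q$ of degree at most $4m$, each with a
coefficient of absolute value $1$, such that every coefficient of $PQ$
has absolute value at most $Ce^{-\pi m^2/4}$.
\end{Prop}
\begin{proof}
We work with Laurent series in $x$ and $y$ whose coefficients are
absolutely summable.  They form a Banach algebra.  Regard Jacobi's
functions $\vartheta_1,\dots,\vartheta_4$ with nome $e^{-\pi}$ and
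argument $u$ as Laurent series in $e^{iu}$.  The first two series are
odd and the last two are even.  For this nome, the relations among
their squares \cite[\S 21.2]{WW} read
\[
\vartheta_2^2 = \vartheta_4^2 - \sqrt2\,\vartheta_1^2, \qquad
\vartheta_3^2 = \sqrt2\,\vartheta_4^2 - \vartheta_1^2 .
\]
Put $R = \vartheta_3(x)\vartheta_3(y)$, which is central, and
\[
S = \vartheta_2(x)\vartheta_4(y) + \vartheta_4(x)\vartheta_2(y)
+ i\,\vartheta_1(x)\vartheta_1(y).
\]
The three terms of $S$ are central multiples of $x$, $y$ and $xy$, so
they anticommute in pairs.  Consequently
\[
S^2 = \vartheta_2(x)^2\vartheta_4(y)^2 +
\vartheta_4(x)^2\vartheta_2(y)^2 + \vartheta_1(x)^2\vartheta_1(y)^2
= R^2 ,
\]
and $(R+S)(R-S) = 0$.  The coefficient of $x^jy^l$ in $R\pm S$ has
absolute value $e^{-\pi(j^2+l^2)/4}$.  Discard the terms with
$\max(|j|,|l|) > m$.  Then multiply the first factor on the left, and
the second on the right, by $x^my^m$.
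\end{proof}

\section{Highest Weight Modules} \label{Srep}

\emph{From now on $\g$ is semisimple and $\pi$ is a nontrivial
irreducible representation of $G$ on a space $V$.}  The plan is to
realize $\pi(P)$ as a differential operator on the open cell of a flag
variety, in the manner of the Borel--Weil theorem and of Berezin's
coherent states \cite{Berezin}, and to show that the operator norm is
comparable to one of the norms $|\cdot|_t$.  Some care is needed
because the coordinates of the highest weight may have very different
sizes.

Write the highest weight as $k_1\omega_1 + \dots + k_r\omega_r$, where
the $\omega_i$ are distinct fundamental weights and
\[
k_1 \ge k_2 \ge \dots \ge k_r = k(\pi) \ge 1 .
\]
There are only finitely many possibilities for the list
$\omega_1,\dots,\omega_r$, so we fix one.  Constants may depend on it,
but not on the $k_i$.

Let $W_i$ be the representation with highest weight $\omega_i$ and let
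$u_i \in W_i$ be a highest weight vector of length $1$.  Number the
positive roots which are not orthogonal to all of the $\omega_i$ as
$\phi_1,\dots,\phi_N$.  The \emph{level} $i(j)$ of an index $j$ is the
least $i$ for which $\phi_j$ is not orthogonal to $\omega_i$.  Choose
a root vector $f_j$ for $-\phi_j$ so that $b_j = f_ju_{i(j)}$ has
length $1$.  Note that $f_ju_i = 0$ when $i < i(j)$.  Finally, let
\[
\mathcal{O} = \{(c_1gu_1,\dots,c_rgu_r) \mid g \in G,\ c_i \in
\CC^\times\}.
\]
This is a connected complex manifold, being a $(\CC^\times)^r$-bundle
over a flag variety.

\begin{Lem} \label{Lcell}
There are polynomial maps $v_i \colon \CC^N \to W_i$ with the
following properties.
\begin{enumerate}[\normalfont(a)]
\item \label{Lcell1}
$v_i(z)$ involves only the variables $z_j$ of level at most $i$.
\item \label{Lcell2}
$\langle v_i(z),u_i\rangle = 1$, and $\langle v_i(z),b_j\rangle = z_j$
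if $i = i(j)$.
\item \label{Lcell3}
$v_i(z) = u_i + \sum_j z_jf_ju_i + O(|z|^2)$.
\item \label{Lcell4}
For each $X \in \g$ there are a polynomial vector field $\xi_X$ on
$\CC^N$ and polynomials $p_{X,i}$ such that $Xv_i(z) = (\xi_X +
p_{X,i})v_i(z)$ for all $i$.
\item \label{Lcell5}
$(c,z) \mapsto (c_1v_1(z),\dots,c_rv_r(z))$ is an open map from
$(\CC^\times)^r\times\CC^N$ to $\mathcal{O}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The $f_j$ span a nilpotent subalgebra $\mathfrak{n}$, and $\g =
\mathfrak{n}\oplus\mathfrak{p}$, where $\mathfrak{p}$ is the common
stabilizer of the lines $\CC u_i$.  Put
\[
g(s) = g_1(s)\cdots g_r(s), \qquad
g_i(s) = \exp\sum_{i(j) = i}s_jf_j .
\]
The coefficient of $f_j$ in $\log g(s)$ is $s_j$ plus a polynomial in
variables belonging to roots of smaller height.  Thus the $s_j$ are
global polynomial coordinates on the unipotent group
$\exp\mathfrak{n}$.  Since $g(s)u_i = g_1(s)\cdots g_i(s)u_i$, this
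vector involves only variables of level at most $i$.

Now define $z_j = \langle g(s)u_{i(j)},b_j\rangle$.  Comparing weights,
we see that $z_j - s_j$ is a polynomial without constant or linear
terms, in variables of level at most $i(j)$ which belong to roots of
smaller height.  Hence $s \mapsto z$ is a polynomial automorphism, and
it restricts to an automorphism on the variables of level at most $i$
for each $i$.  Set $v_i(z) = g(s)u_i$.  Parts \eqref{Lcell1},
\eqref{Lcell2} and \eqref{Lcell3} are now clear, and \eqref{Lcell5}
holds because $z$ parametrizes the open cell of the flag variety.

For \eqref{Lcell4}, write $g=g(s)$ and $\operatorname{Ad}(g^{-1})X = Y
+ Y'$, where $Y \in \mathfrak{n}$ and $Y' \in \mathfrak{p}$ depend
polynomially on $z$.  Then $Xgu_i = gYu_i + gY'u_i$.  The second term
is a polynomial multiple of $v_i(z)$.  The first is the derivative of
$v_i$ along the tangent vector $gY$ to $\exp\mathfrak{n}$, and left
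invariant vector fields on a unipotent group have polynomial
coefficients.
\end{proof}

Let $\mathcal{S} = \Sym(W_1)\otimes\dots\otimes\Sym(W_r)$, a polynomial
ring on which $\g$ acts by derivations.  We regard $\Sym^l(W_i)$ as a
subspace of the Hilbert space $W_i^{\otimes l}$.  Multiplication in
$\mathcal{S}$ is then the tensor product followed by an orthogonal
projection, so $\|ab\| \le \|a\|\,\|b\|$ for multihomogeneous $a$ and
$b$.  For $x = (x_1,\dots,x_r)$ with $x_i \in W_i$, abbreviate
\[
x^k = \prod_i x_i^{k_i}, \qquad x^n = \prod_i x_i^{n}, \qquad
x^{k-n} = \prod_i x_i^{k_i-n}.
\]
We identify $V$ with the span of the $x^k$ for $x \in \mathcal{O}$.
Write $v(z) = (v_1(z),\dots,v_r(z))$, and say that $D \in A_N$
\emph{represents} $P \in U(\g)$ if
\[
\pi(P)\,v(z)^k = D\bigl(v(z)^k\bigr).
\]
By Lemma \ref{Lcell}\eqref{Lcell4}, the operator $\xi_X + \sum_i
k_ip_{X,i}$ represents $X$.  If $D$ and $D'$ represent $P$ and $Q$,
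then $D'D$ represents $PQ$.  It follows that every $P$ is represented
by an operator of order at most $\deg P$ and degree at most $c\deg P$,
where the positive integer $c$ is independent of the $k_i$.

In the next two lemmas we assume that $\deg P \le n \le k(\pi)$ and
that $D = \sum a_{\alpha\beta}z^\alpha\partial^\beta$ represents $P$,
has order at most $n$, and has degree at most $cn$.  The weights are
\[
t_j = k_{i(j)} .
\]
Thus $t_j \ge k_i \ge n$ whenever $z_j$ occurs in $v_i(z)$.

\begin{Lem} \label{Lupper}
$\|\pi(P)\| \le C^n|D|_t$.
\end{Lem}
\begin{proof}
A derivation lowers the exponent of each $x_i$ by at most one.  So
\[
Px^k = \tau(x)\,x^{k-n},
\]
where $\tau$ is a polynomial map into $\bigotimes_i\Sym^n(W_i)$ which
is homogeneous of degree $n$ in each $x_i$.  Let $V'$ be the
irreducible module spanned by the $x^n$ with $x \in \mathcal{O}$, and
let $L$ be the linear map on $V'$ with $L(x^n) = \tau(x)$.  As a
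tensor, $x^k = x^n\otimes x^{k-n}$.  Hence $\pi(P)$ is the restriction
of $L\otimes 1$ to $V$, followed by an orthogonal projection, and
$\|\pi(P)\| \le \|L\|$.  Let $K$ be the $G$-orbit of $u =
(u_1,\dots,u_r)$.  By Schur's lemma, the squared Hilbert--Schmidt norm
of $L$ is $\dim V'\int_G\|\tau(gu)\|^2dg$.  Since $\dim V' \le C^n$,
we get
\begin{equation} \label{Etau}
\|\pi(P)\| \le C^n\sup_K\|\tau\|.
\end{equation}

Next we estimate $\tau(v(z))$ for $z$ in the unit polydisc.  As
$\mathcal{S}$ is a domain,
\[
\tau(v(z)) = \sum a_{\alpha\beta}z^\alpha\,
\frac{\partial^\beta(v(z)^k)}{v(z)^{k-n}} .
\]
Put $\delta_i(y) = v_i(z+y) - v_i(z)$.  For $|\beta| \le n$, the
binomial theorem shows that the last fraction is $\beta!$ times the
coefficient of $y^\beta$ in
\[
\prod_{i=1}^r\ \sum_{l=0}^n \binom{k_i}{l}\,\delta_i(y)^l\,
v_i(z)^{n-l}.
\]
On the polydisc $|y_j| \le n/t_j$ we have $\|\delta_i(y)\| \le Cn/k_i$,
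by Lemma \ref{Lcell}\eqref{Lcell1}.  Each factor of the product then
has norm at most $C^n\sum_l (Cn)^l/l!$, so the product has norm at
most $C^n$.  By Cauchy's estimates, the fraction has norm at most
$C^n\beta!\,t^\beta n^{-|\beta|} \le C^nt^\beta$.  Therefore
$\|\tau(v(z))\| \le C^n|D|_t$.

The same bound holds on the set $E$ of points $(c_iv_i(z))_i$ with $0
< |c_i| < 1$ and $|z_j|<1$, which is open in $\mathcal{O}$.  Choose a
constant $R>1$ so that $E$ lies in the connected open set $\Omega =
\{x \in \mathcal{O} \mid \|x_i\| < R \text{ for all } i\}$.
Homogeneity gives $\sup_\Omega\|\tau\| = R^{rn}\sup_K\|\tau\|$.  By
Lemma \ref{Ltwo},
\[
\sup_K\|\tau\| \le (C^n|D|_t)^\theta
\bigl(R^{rn}\sup_K\|\tau\|\bigr)^{1-\theta}.
\]
Thus $\sup_K\|\tau\| \le C^n|D|_t$, and \eqref{Etau} finishes the
proof.
\end{proof}

\begin{Lem} \label{Llower}
$|D|_t \le C^n\|\pi(P)\|$.
\end{Lem}
\begin{proof}
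The number $|D|_t$ is the sum of the absolute values of the
coefficients of
\[
\sigma(z,\zeta) = \sum a_{\alpha\beta}\,t^\beta z^\alpha\zeta^\beta .
\]
We shall bound $\sigma$ on a totally real submanifold of $\CC^{2N}$
and then propagate the bound.

Fix a point $p$ in the closed unit polydisc and define
\[
\ell_i(z) = \frac{\langle v_i(z),v_i(p)\rangle}{\|v_i(p)\|^2},
\qquad \ell = \prod_i\ell_i^{k_i}, \qquad
y_j = \frac{z_j - p_j}{\ell_{i(j)}(z)}, \qquad
\rho_j = \sqrt{n/t_j}\le 1 .
\]
Our first claim is that
\begin{equation} \label{Etest}
|D(\ell y^\gamma)(p)| \le C^n\rho^\gamma\|\pi(P)\|
\qquad\text{for } |\gamma| \le n.
\end{equation}
If $j$ has level $i$, Lemma \ref{Lcell}\eqref{Lcell2} gives $z_j - p_j
= \langle v_i(z),b_j'\rangle$, where $b_j' = b_j - \overline{p_j}u_i$.
In particular, $b_j'$ is orthogonal to $v_i(p)$.  Let $l_i$ be the sum
of the $\gamma_j$ of level $i$, so that $l_i \le n \le k_i$.  Then
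$\ell y^\gamma = \langle v(z)^k, \psi_1\otimes\dots\otimes
\psi_r\rangle$, where
\[
\psi_i = \Bigl(\frac{v_i(p)}{\|v_i(p)\|^2}\Bigr)^{k_i-l_i}
\prod_{i(j)=i}(b_j')^{\gamma_j}\ \in\ \Sym^{k_i}(W_i).
\]
The tensor $\psi_i$ is the average of $\binom{k_i}{l_i}$ tensors, one
for each choice of the positions occupied by the vectors $b_j'$.
These tensors are mutually orthogonal and have norm at most
$C^n\|v_i(p)\|^{-k_i}$.  Since $\binom{k_i}{l_i} \ge (k_i/n)^{l_i}$,
\[
\|v_i(p)\|^{k_i}\,\|\psi_i\| \le C^n(n/k_i)^{l_i/2}.
\]
But $D(\ell y^\gamma)(p) = \langle\pi(P)v(p)^k,
\psi_1\otimes\dots\otimes\psi_r\rangle$, and \eqref{Etest} follows.

Now put $\zeta_j(p) = t_j^{-1}(\partial_j\ell)(p)$ and $f(z) =
\exp\sum_j t_j\zeta_j(p)(z_j-p_j)$.  Then $(Df)(p) =
\sigma(p,\zeta(p))$.  Because $\ell_i(p) = 1$, near $p$ we have
\[
f/\ell = \exp\sum_i k_iq_i, \qquad
q_i = \sum_j(\partial_j\ell_i)(p)\,(z_j-p_j) - \log\ell_i .
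\]
The map $z \mapsto y$ does not involve the $k_i$, and its derivative
at $p$ is the identity.  By compactness, there is an $\varepsilon>0$,
independent of $p$, such that its local inverse and the $q_i$ are
holomorphic and uniformly bounded for $|y_j| \le \varepsilon$.  By
Lemma \ref{Lcell}\eqref{Lcell1}, the $y_j$ of level at most $i$ are
functions of the $z_j$ of level at most $i$, and conversely.  So $q_i$
depends only on these $y_j$, and it vanishes to second order at $y=0$.
On the polydisc $|y_j| \le \varepsilon\rho_j$ we therefore have
$|k_iq_i| \le Cn$.  Cauchy's estimates give
\[
f = \sum_\gamma F_\gamma\,\ell y^\gamma, \qquad
|F_\gamma| \le C^n\varepsilon^{-|\gamma|}\rho^{-\gamma}.
\]
As $D$ has order at most $n$, only the terms with $|\gamma| \le n$
contribute to $(Df)(p)$.  We conclude from \eqref{Etest} that
\begin{equation} \label{Ereal}
|\sigma(p,\zeta(p))| \le C^n\|\pi(P)\|.
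\end{equation}

It remains to propagate \eqref{Ereal}, uniformly in the $k_i$.  The
function $K_i(z,w) = \langle v_i(z),v_i(\overline{w})\rangle$ is a
polynomial in $z$ and $w$, and $\zeta(p) = Z(p,\overline{p})$, where
\[
Z_j(z,w) = \sum_{i \ge i(j)}\frac{k_i}{t_j}\,
\frac{\partial K_i/\partial z_j}{K_i}.
\]
The ratios $k_i/t_j$ in this sum lie in $[0,1]$, and the first of them
is $1$.  Distinct weight spaces are orthogonal, so parts
\eqref{Lcell2} and \eqref{Lcell3} of Lemma \ref{Lcell} show that $K_i
= 1 + \sum_j\|f_ju_i\|^2z_jw_j$ up to terms of degree at least three.
Thus the linear part of $Z_j$ is $\mu_jw_j$ with $1 \le \mu_j \le C$.

Choose a ball $\Omega$ about $0$ in $\CC^{2N}$, of radius less than
$1$, on which every $|K_i| \ge 1/2$.  The maps $\Theta(z,w) =
(z,Z(z,w))$ fix $0$ and are uniformly bounded on $\Omega$, and their
derivatives at $0$ have uniformly bounded inverses.  Let $K$ be the
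concentric closed ball of half the radius.  By the inverse function
theorem, $\Theta(K)$ contains a polydisc about $0$ whose radius is
independent of the $k_i$.  Since $\sigma$ has degree at most $cn$,
\[
\sup_K|\sigma\circ\Theta| \ge C^{-n}|D|_t, \qquad
\sup_\Omega|\sigma\circ\Theta| \le C^{n}|D|_t .
\]
Apply Lemma \ref{Ltwo} to $\sigma\circ\Theta$, taking for $E$ the set
of points $(p,\overline p)$ in $\Omega$.  The sets $\Omega$, $K$ and
$E$ are fixed, and hence so is $\theta$.  By \eqref{Ereal},
\[
C^{-n}|D|_t \le (C^n\|\pi(P)\|)^\theta\,(C^n|D|_t)^{1-\theta},
\]
which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trep}]
Choose $D$ and $D'$ representing $P$ and $Q$, with orders adding up to
at most $n$ and degrees adding up to at most $cn$.  Corollary
\ref{Cweyl} applies with $cn$ and $ct$ in place of $n$ and $t$.  On
operators of order at most $n$, the norms $|\cdot|_{ct}$ and
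$|\cdot|_t$ differ by a factor of at most $c^n$.  Hence $|D'D|_t \ge
C^{-n}|D|_t|D'|_t$.  Now use Lemma \ref{Llower} for $PQ$, which is
represented by $D'D$, and Lemma \ref{Lupper} for $P$ and $Q$.
\end{proof}

\section{Singular Values}

The last step combines two known techniques with Theorem \ref{Trep}.
In a filtered domain, the cokernel of a multiplication map is
controlled by the difference of two values of the Hilbert function.
Farkas and Linnell use such a count for Iwasawa algebras
\cite[Lemma 5.2]{FL}; see also Harris \cite{Harris} and, for ranks in
representations of products of copies of $\mathrm{SL}_2$, Fu
\cite{Fu}.  To pass from the count to a spectral projection, we
average over an almost invariant subspace, as Elek does for amenable
groups \cite{Elek}.  Those arguments concern kernels.  Having a lower
bound for products allows us to treat small singular values as well.

\begin{proof}[Proof of Theorem \ref{Tsing}]
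Put $T = \pi(P)$.  Let $\tr$ be the trace on operators on $V$,
normalized so that $\tr 1 = 1$, and let $\|Y\|_2^2 = \tr(YY^*)$.
Denote by $\mathcal{E}_j$ the image under $\pi$ of the elements of
degree at most $j$, and by $e(j)$ its dimension.

If $Y_1,\dots,Y_{e(m)}$ is an orthonormal basis of $\mathcal{E}_m$,
then $\sum Y_iY_i^*$ does not depend on the choice of basis.  Since
$\mathcal{E}_m$ is stable under conjugation by $\pi(G)$, Schur's lemma
gives
\begin{equation} \label{Eschur}
\sum_i Y_iY_i^* = e(m)\cdot 1 .
\end{equation}
In particular, $\|Y\|_2 \le \|Y\| \le e(m)^{1/2}\|Y\|_2$ for $Y \in
\mathcal{E}_m$.  As $e(m) \le 2^{dm}$, Theorem \ref{Trep} provides a
number $\eta = C^{-m}\|T\|$ such that
\[
\|TY\|_2 \ge \eta\|Y\|_2 \qquad\text{for all } Y \in
\mathcal{E}_{m-n}.
\]
Thus $T\mathcal{E}_{m-n}$ is a subspace of $\mathcal{E}_m$ of
dimension $e(m-n)$.

Let $\Pi$ be the spectral projection of $TT^*$ for the interval
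$[0,\eta^2/m]$.  Then $\|\Pi T\| \le \eta/\sqrt m$, and so $\|\Pi
Y\|_2^2 \le \|Y\|_2^2/m$ for every $Y \in T\mathcal{E}_{m-n}$.  Choose
the orthonormal basis of $\mathcal{E}_m$ so that it contains a basis
of this subspace.  By \eqref{Eschur} and Lemma \ref{Lgrowth},
\[
e(m)\tr\Pi = \sum_i\|\Pi Y_i\|_2^2
\le \frac{e(m-n)}{m} + e(m) - e(m-n) \le \frac{dn+1}{m}\,e(m).
\]
But $\tr\Pi$ is the proportion of singular values of $T$ that do not
exceed $\eta/\sqrt m$.  Enlarge $C$ to absorb the factor $\sqrt m$.
\end{proof}

Some small singular values must be allowed, since the $n$th power of a
root vector of $\mathfrak{sl}_2$ has a kernel of dimension $n$ when $n
\le k(\pi)$.  If they are set aside, we get a lower bound for what
remains of the determinant.  It is the analogue of the comparison
between the Mahler measure of a polynomial and its maximum.

\begin{Cor} \label{Cdet}
Suppose that $\deg P \le n$ and that $\pi(P) \ne 0$ has singular
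values $s_1 \ge \dots \ge s_M$.  If $2(d+1)n/k(\pi) \le \delta < 1$,
then
\[
s_j \ge e^{-Cn/\delta}s_1 \quad\text{for } j \le (1-\delta)M,
\qquad\text{and}\qquad
\prod_{j \le (1-\delta)M}\frac{s_j}{s_1} \ge \delta^{CnM},
\]
where $C$ depends only on $\g$.
\end{Cor}
\begin{proof}
Given $j \le (1-\delta)M$, put $x_j = (M-j+1)/M$, so that $\delta + 1/M
\le x_j \le 1$.  Let $m = \lfloor (d+1)n/x_j\rfloor + 1$.  Then $n \le
m \le 2(d+1)n/x_j \le k(\pi)$ and $(dn+1)/m < x_j$.  By Theorem
\ref{Tsing}, we have $\log(s_1/s_j) \le Cn/x_j$.  This is the first
assertion.  The second follows because $\sum_j 1/x_j \le
M\int_\delta^1 dx/x$.
\end{proof}

We close by pointing out where the noncommutative theory still falls
short of the commutative one.  For an ordinary polynomial on a convex
body, the Remez inequality \cite{BrG} gives the threshold
$(\delta/C)^n$ outside a set of relative measure $\delta$.  Our
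threshold $e^{-Cn/\delta}$ has the same dependence on the degree but a
worse dependence on $\delta$.  We do not know whether it can be raised
to $(\delta/C)^{Cn}$ throughout the range of Corollary \ref{Cdet}.

\begin{thebibliography}{99}

\bibitem{BBEM}
B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery,
\emph{Products of polynomials in many variables},
J. Number Theory \textbf{36} (1990), 219--245.

\bibitem{BHL}
J. P. Bell, A. Heinle and V. Levandovskyy,
\emph{On noncommutative finite factorization domains},
Trans. Amer. Math. Soc. \textbf{369} (2017), 2675--2695;
arXiv:1410.6178.

\bibitem{Berezin}
F. A. Berezin, \emph{General concept of quantization},
Comm. Math. Phys. \textbf{40} (1975), 153--174.

\bibitem{BG}
E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry},
Cambridge University Press, 2006.

\bibitem{BRS}
A. Bostan, T. Rivoal and B. Salvy,
\emph{Explicit degree bounds for right factors of linear differential
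operators}, Bull. London Math. Soc. \textbf{53} (2021), 53--62;
arXiv:1906.05529.

\bibitem{BrG}
Yu. A. Brudnyi and M. I. Ganzburg,
\emph{On an extremal problem for polynomials in $n$ variables},
Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{Elek}
G. Elek, \emph{On the analytic zero divisor conjecture of Linnell},
Bull. London Math. Soc. \textbf{35} (2003), 236--238.

\bibitem{FL}
D. R. Farkas and P. A. Linnell,
\emph{Congruence subgroups and the Atiyah conjecture},
Groups, rings and algebras, Contemp. Math. \textbf{420},
Amer. Math. Soc., 2006, 89--102.

\bibitem{Fu}
W. Fu, \emph{Sharp bounds for multiplicities of Bianchi modular
forms}, Ann. of Math. (2) \textbf{200} (2024), 123--152.

\bibitem{GHL}
M. Giesbrecht, A. Heinle and V. Levandovskyy,
\emph{Factoring differential operators in $n$ variables},
arXiv:1404.0002.

\bibitem{Grigoriev}
D. Yu. Grigor'ev, \emph{Complexity of factoring and calculating the
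GCD of linear ordinary differential operators},
J. Symbolic Comput. \textbf{10} (1990), 7--37.

\bibitem{Harris}
M. Harris, \emph{$p$-adic representations arising from descent on
abelian varieties}, Compositio Math. \textbf{39} (1979), 177--245;
correction, ibid. \textbf{121} (2000), 105--108.

\bibitem{Kauers}
M. Kauers, \emph{Bounds for D-finite closure properties},
arXiv:1408.5514.

\bibitem{Macaulay}
F. S. Macaulay, \emph{Some properties of enumeration in the theory of
modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927),
531--555.

\bibitem{Mahler}
K. Mahler, \emph{On some inequalities for polynomials in several
variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem{Mignotte}
M. Mignotte, \emph{An inequality about factors of polynomials},
Math. Comp. \textbf{28} (1974), 1153--1157.

\bibitem{NS}
D. J. Newman and H. S. Shapiro, \emph{Certain Hilbert spaces of entire
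functions}, Bull. Amer. Math. Soc. \textbf{72} (1966), 971--977.

\bibitem{Peres}
A. Peres, \emph{Separability criterion for density matrices},
Phys. Rev. Lett. \textbf{77} (1996), 1413--1415.

\bibitem{Ransford}
T. Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem{Reznick}
B. Reznick, \emph{An inequality for products of polynomials},
Proc. Amer. Math. Soc. \textbf{117} (1993), 1063--1073.

\bibitem{WW}
E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis},
4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
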